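\documentclass[titlepage,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Inc}{\operatorname{Inc}}
\begin{document}

\begin{titlepage}
\thispagestyle{empty}
\begin{center}
{\Large\bf The Least Deviation of Packet Spreading\\[0.2cm]
from Einstein Retardation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{1cm} \noindent
{\large Abstract}\\

A clock moving with velocity $u$ is expected to slow down by the factor
$\gamma=(1-u^2)^{-1/2}$ (Einstein retardation, ER). Shirokov found that the
spreading of a Gaussian packet violates ER. Later it was found that ER is
restored, to leading order in the momentum spread, if the moving packet is the
Lorentz transform of the resting one. It is proved here, without
approximations, that no packet of a free spinless particle of mass $m>0$ obeys
ER even then. For a packet of size $\sigma$ and mean square velocity $\av{v^2}$,
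the relative deviation of the longitudinal or of the transversal spreading
time from ER, divided by $u^2$, has supremum at least
$(1-\av{v^2})^2/(16m^2\sigma^2)$. The constant $1/16$ is the best possible. It
is approached by packets which are eight times more accurate than the Gaussian
one. The proof rests on an exact sum rule connecting longitudinal and
transversal dispersions.
\end{titlepage}


\section{INTRODUCTION}
\label{intro}

Fast muons and pions are observed to live longer than slow ones, in the ratio
$\gamma=(1-u^2)^{-1/2}$, where $u$ is the velocity ($\hbar=c=1$). Classical
relativity predicts the same for the reading $F$ of any pointlike clock:
\begin{equation}
\label{ER0}
F_u(t)=F_0(t/\gamma).
\end{equation}
Following \cite{Sh}, this relation will be called Einstein retardation (ER).

A quantum clock cannot have both a sharp position and a sharp velocity, so for
such a clock Eq.~(\ref{ER0}) has to be checked. Deviations are known for
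decaying states \cite{Sh2,Ed} and for clocks with internal degrees of freedom
\cite{PPK,SA}. In particular, Edery \cite{Ed} obtained a correction of relative
order $u^2/(m\sigma)^2$ to the decay rate of a boosted Gaussian packet of size
$\sigma$.

Shirokov \cite{Sh} took for $F$ the space dispersion of a free spinless
particle. He set a Gaussian packet in motion by shifting its momentum and
expanded the energy to second order. The transversal dispersion was then
retarded by $\gamma$, but the longitudinal one by $\gamma^3$.

This counterexample depends on how the motion is produced. Naumov \cite{Na}
showed in the same approximation that both retardation factors equal $\gamma$
if the moving packet is the Lorentz transform of the resting one. He also
confirmed the late-time spreading rates for other packets which are narrow in
momentum. The extra $\gamma^2$ of \cite{Sh} is thus accounted for by the Lorentz
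contraction of the initial packet (on this contraction see also \cite{Ho}).
These works leave open whether a properly boosted packet of suitable shape can
obey ER exactly and, if it cannot, how closely it can do so. Both questions
are answered in this paper.

Let $\sigma_n^2(\vec u,t)$ be the dispersion along the unit vector $\vec n$ of
the packet boosted with velocity $\vec u$. The original packet is centered at
the origin at $t=0$. As in \cite{Sh}, only longitudinal
($\vec n\parallel\vec u$) and transversal ($\vec n\perp\vec u$) dispersions are
compared. ER will be understood in the weak form
\begin{equation}
\label{ER}
\sigma_n^2(\vec u,t)=C(\vec n,\vec u)\,\sigma_n^2(0,t/\gamma).
\end{equation}
The factor $C$ is arbitrary, so Lorentz contraction, or any other change of
scale, is not counted as a violation. Define the spreading time and its
relative deviation from ER by
\begin{equation}
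\label{T}
T_n(\vec u)=\lim_{t\to\infty}
\frac{t\,\sigma_n(\vec u,0)}{\sigma_n(\vec u,t)},\qquad
\delta_n(\vec u)=\frac{T_n(\vec u)}{\gamma T_n(0)}-1 .
\end{equation}
Equation (\ref{ER}) implies $\delta_n=0$. The main result is that
\underline{every} packet with finite dispersions satisfies
\begin{equation}
\label{main}
\Delta\equiv\sup\frac{|\delta_n(\vec u)|}{u^2}\ \ge\
\frac{(1-\av{v^2})^2}{16\,m^2\sigma^2}>0 .
\end{equation}
The supremum is over $0<|\vec u|<1$ and over longitudinal and transversal
$\vec n$. Here $\sigma^2=\max_n\sigma_n^2(0,0)$, and $\av{v^2}<1$ is the mean
square velocity of the particle in the original packet.

The exact dispersions and a sum rule for them are obtained in Sect.~\ref{s2}.
Inequality (\ref{main}) is derived in Sect.~\ref{s3}, together with a bound on
$|\delta_n|$ itself in a finite range of velocities. In Sect.~\ref{s4} the
constants in both bounds are shown to be the best possible. Sect.~\ref{s5}
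compares the results with \cite{Sh,Na} and lists the premises.


\section{Dispersions of boosted packet}
\label{s2}

The packet is described, as in \cite{Sh}, by the Newton--Wigner wave function
\cite{NW}
$$
\Psi(\vec x,t)=(2\pi)^{-3/2}\int d^3k\,
e^{i\vec k\cdot\vec x-iEt}\,\Phi(\vec k),\qquad E=\sqrt{k^2+m^2},
$$
with the probability density $|\Psi|^2$. The operators of position and velocity
are $\vec X=i\nabla_k$ and $\vec v=\vec k/E$. They satisfy
\begin{equation}
\label{H}
\vec X(t)=\vec X+\vec v\,t,\qquad [X_j,v_i]=iH_{ij},\qquad
H_{ij}=\frac{\partial v_i}{\partial k_j}=\frac{\delta_{ij}-v_iv_j}{E}.
\end{equation}
Brackets $\av{\dots}$ denote mean values in the state $\Phi$. The assumptions
are
\begin{equation}
\label{ass}
\|\Phi\|=1,\qquad \|\nabla_k\Phi\|<\infty,\qquad \av{\vec X}=0 .
\end{equation}
No condition on the mean velocity is needed for (\ref{main}), so it does not
matter how ``at rest'' is defined.

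Take first $\vec u=(0,0,u)$. The boost is the unitary operator
$(U\Phi)(\vec k')=\sqrt{E/E'}\,\Phi(\vec k)$, where $k'_{1,2}=k_{1,2}$ and
$k'_3=\gamma(k_3+uE)$. Introduce
\begin{equation}
\label{WY}
w=\frac1{1+\vec u\cdot\vec v},\qquad \vec W=w\,\vec v,\qquad
\vec Y=\vec X-\vec W\circ(\vec u\cdot\vec X),
\end{equation}
where $\circ$ is half the anticommutator. Then
\begin{equation}
\label{vel}
E'=\gamma E/w,\qquad v'_{1,2}=W_{1,2}/\gamma,\qquad v_3'=u+W_3/\gamma^2 .
\end{equation}
By the chain rule $U^{-1}X_jU$ equals
$i\sum_l(\partial k_l/\partial k'_j)\,\partial/\partial k_l$ plus an imaginary
function. This function is fixed by the symmetry of the operator, so that
$U^{-1}X_jU=\sum_l(\partial k_l/\partial k'_j)\circ X_l$. From
$k_3=\gamma(k_3'-uE')$ one finds $\partial k_3/\partial k'_{1,2}=-uW_{1,2}$ and
$\partial k_3/\partial k_3'=(1-uW_3)/\gamma$. Hence
\begin{align}
U^{-1}X_{1,2}(t)U&=Y_{1,2}+W_{1,2}\,t/\gamma,\nonumber\\
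U^{-1}X_3(t)U&=ut+\gamma^{-1}(Y_3+W_3\,t/\gamma).
\label{boost}
\end{align}

The definitions (\ref{WY}) apply to any direction of $\vec u$. Let
$$
Q_{ij}(\vec u)=\av{Y_i\circ Y_j}-\av{Y_i}\av{Y_j},\qquad
V_{ij}(\vec u)=\av{W_iW_j}-\av{W_i}\av{W_j},
$$
where $\av{Y_i\circ Y_j}$ means $\mathrm{Re}\,(Y_i\Phi,Y_j\Phi)$. Write
$Q_{nn}=n_iQ_{ij}n_j$, and likewise for other matrices. Both $Q$ and $V$ are
positive definite, because the distributions of position and of velocity have
densities. They are analytic in the ball $|\vec u|<1$, because $|\vec v|<1$ and
$H$ is bounded. For the same reason one may differentiate in $\vec u$ under
the integral over $\vec k$. Equations (\ref{T}) and (\ref{boost}) give
\begin{equation}
\label{delta}
T_n(\vec u)=\gamma\sqrt{\frac{Q_{nn}(\vec u)}{V_{nn}(\vec u)}},\qquad
(1+\delta_n)^2=\frac{Q_{nn}(\vec u)\,V_{nn}(0)}{V_{nn}(\vec u)\,Q_{nn}(0)} .
\end{equation}
\begin{quote}
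\underline{Note.} Equations (\ref{boost}) are standard kinematics. Their
one-dimensional form is given in \cite{AW}, and their velocity part in
\cite{Na}. A similar formula for the center of a Dirac packet is derived in
\cite{WL}. The new step is the relation between the components of $Q$ and $V$
which follows.
\end{quote}

Fix a plane through the origin, choose the axes $1,2$ in it, and let $\vec u$
vary in this plane. In the rest of this section the indices take the values
$1,2$, and all matrices are the corresponding $2\times2$ blocks. Put
$D_j=\partial/\partial u_j$. For a symmetric matrix $M(\vec u)$ define
\begin{equation}
\label{inc}
\Inc M=D_2^2M_{11}+D_1^2M_{22}-2D_1D_2M_{12}.
\end{equation}
This is Saint-Venant's incompatibility operator of elasticity theory, applied
here in the space of boost velocities. It is projectively invariant \cite{Ea},
and boosts act on velocities projectively. This explains the simplicity of the
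formulas below, but they will be verified directly.

Let $y_i(\vec u)$ be a real vector field and let $yy$ denote the matrix
$y_iy_j$. The product rule gives
\begin{equation}
\label{prod}
\Inc(yy)=-2\det J+2\omega^2+2(y_2D_1-y_1D_2)\omega,
\end{equation}
where $J_{ij}=D_jy_i$ and $\omega=J_{21}-J_{12}$. Suppose that
$y_i=D_i\psi-W_i\psi$ for some function $\psi(\vec u)$, and put
$A_{ij}=D_iD_j\psi$. Since $D_jw=-wW_j$ and $D_jW_i=-W_iW_j$, one has
$$
J_{ij}=A_{ij}-W_iy_j,\quad \omega=W_1y_2-W_2y_1,\quad
D_j\omega=-W_j\omega+W_1A_{2j}-W_2A_{1j}.
$$
With $B=W_1y_1A_{22}+W_2y_2A_{11}-(W_1y_2+W_2y_1)A_{12}$ it follows that
$$
\det J=\det A-B,\qquad (y_2D_1-y_1D_2)\omega=-\omega^2-B .
$$
The terms with $B$ and $\omega$ cancel in (\ref{prod}), and
\begin{equation}
\label{lemma}
\Inc(yy)=-2\det(D_iD_j\psi)\qquad\text{if}\quad y_i=D_i\psi-W_i\psi .
\end{equation}

The vector $\vec Y\Phi$ has just this form. Indeed, put $\vec\xi=\nabla_k\Phi$
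and $h=u_iH_{ij}u_j$. Then $(\vec u\cdot\nabla_k)W_j=w(H_{jl}u_l-W_jh)$, and
\begin{align*}
-iY_j\Phi&=\xi_j-W_j\,\vec u\cdot\vec\xi-\tfrac12\Phi\,w\,(H_{jl}u_l-W_jh)
=D_j\psi-W_j\psi,\\
\psi&=\vec u\cdot\vec\xi-\tfrac14\Phi\,wh .
\end{align*}
Two differentiations give
\begin{equation}
\label{hess}
D_iD_j(wh)=2w\,(PHP^T)_{ij},\qquad P_{ij}=\delta_{ij}-W_iu_j,\qquad \det P=w .
\end{equation}
Apply (\ref{lemma}) at each $\vec k$ to the real and imaginary parts of $\psi$,
add, and integrate over $\vec k$. The result is
$$
\Inc\av{Y\circ Y}=-\tfrac12\av{w^4\det H}.
$$
The choice $\psi=-1$ in (\ref{lemma}) gives $\Inc\av{WW}=0$. For the field
$y=\av W$ one has $J=-\av{WW}$ and $\omega=0$, so by (\ref{prod})
$\Inc V=2\det\av{WW}$. Thus for any constant $\tau$ the matrix
$G=\tau^2V-Q$ obeys
\begin{equation}
\label{sum}
\Inc G=2\tau^2\det\av{WW}+\tfrac12\av{w^4\det H}+\Inc(\av Y\av Y).
\end{equation}

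It remains to express the left side through longitudinal and transversal
components. Let $\vec e=\vec u/u$, and let $\vec f$ be a unit vector of the
plane orthogonal to $\vec e$. A bar will denote the average over the circle
$|\vec u|=u$. Put $G_\parallel(u)=\overline{G_{ee}}$ and
$G_\perp(u)=\overline{G_{ff}}$. The matrix
$\hat G_{ij}=\delta_{ij}\,\mathrm{tr}\,G-G_{ij}$ satisfies
$\Inc G=D_iD_j\hat G_{ij}$, $\hat G_{ee}=G_{ff}$ and $\hat G_{ff}=G_{ee}$. Since
$D_je_i=f_if_j/u$, the divergence theorem yields
$$
\int_0^u\overline{\Inc G}\;r\,dr=u\,\overline{e_iD_j\hat G_{ij}}
=u\,\overline{D_j(e_i\hat G_{ij})}-G_\parallel .
$$
The radial component of the vector $e_i\hat G_{ij}$ is $G_{ff}$. Therefore
\begin{equation}
\label{green}
(uG_\perp)'-G_\parallel=\int_0^u\overline{\Inc G}(r)\,r\,dr ,
\end{equation}
and one more integration gives
\begin{equation}
\label{green2}
R\,G_\perp(R)-\int_0^RG_\parallel(u)\,du
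=\int_0^R\overline{\Inc G}(r)\,(R-r)\,r\,dr .
\end{equation}
Equations (\ref{sum}) and (\ref{green}) form the sum rule. It is exact for all
packets (\ref{ass}), all planes and all $u<1$.


\section{Deviation of arbitrary packet from ER}
\label{s3}

A packet may have different spreading times in different directions. However,
there is always a plane in which they coincide. To see this, choose linear
coordinates $z_1,z_2,z_3$ in which the three-dimensional forms $V(0)$ and $Q(0)$
are $\sum z_i^2$ and $\sum\lambda_iz_i^2$, with
$0<\lambda_1\le\lambda_2\le\lambda_3$. Then $Q(0)=\lambda_2V(0)$ on the plane
$$
\sqrt{\lambda_3-\lambda_2}\;z_3=\sqrt{\lambda_2-\lambda_1}\;z_1
$$
(on any plane, if $\lambda_1=\lambda_3$). Let us use the sum rule in this plane,
with $\tau^2=\lambda_2$. Matrices are again $2\times2$ blocks. Now $G(0)=0$, and
for $\vec n=\vec e$ or $\vec f$ Eq.~(\ref{delta}) becomes
\begin{equation}
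\label{Gd}
G_{nn}(\vec u)=-\tau^2V_{nn}(\vec u)\,(2\delta_n+\delta_n^2).
\end{equation}
So ER would make the left side of (\ref{green2}) vanish.

Let us estimate the right side of (\ref{sum}) at $\vec u=0$. There $\av{Y_i}=0$
and $D_j\av{Y_i}=-N_{ij}$, where $N_{ij}=\av{v_i\circ X_j}$. Let $S$ be the
symmetric part of $N$ and $\alpha=(N_{12}-N_{21})/2$. Then
$\det N=\det S+\alpha^2$, and by (\ref{prod}) the last term of (\ref{sum}) is
$-2\det S+6\alpha^2$. Further, $\av{vv}\ge V$ and
$\tau^2\det V=\sqrt{\det Q\det V}$. Hence
\begin{equation}
\label{at0}
\Inc G(0)\ge2\sqrt{\det Q\det V}-2\det S+6\alpha^2+\tfrac12\av{\det H}.
\end{equation}

The term $-2\det S$ is controlled by an uncertainty relation, a
two-dimensional form of the position--velocity relation discussed in
\cite{AW}. The two vectors $(v_i-\av{v_i})\Phi$ have the Gram matrix $V$, and the
two vectors $X_j\Phi$ have the Gram matrix $Q$. By (\ref{H}) their mutual scalar
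products form the matrix $N-\frac i2\av H$. The Schwarz inequality for the
antisymmetrized products of the two pairs gives
$$
\sqrt{\det Q\det V}\ge\left|\det\left(N-\tfrac i2\av H\right)\right|
=\left|\det\left(S-\tfrac i2\av H\right)+\alpha^2\right| .
$$
The matrix $\av H$ is positive definite. If $s_1,s_2$ are the eigenvalues of
$\av H^{-1/2}S\av H^{-1/2}$, then
\begin{align*}
\left|\det\left(S-\tfrac i2\av H\right)\right|
&=\det\av H\,\sqrt{(s_1^2+\tfrac14)(s_2^2+\tfrac14)}\\
&\ge\det\av H\,(s_1s_2+\tfrac14)=\det S+\tfrac14\det\av H .
\end{align*}
Thus $\sqrt{\det Q\det V}\ge\det S+\frac14\det\av H-\alpha^2$, and (\ref{at0})
turns into
$$
\Inc G(0)\ge\tfrac12\det\av H+\tfrac12\av{\det H}+4\alpha^2 .
$$
Both $\det\av H$ and $\av{\det H}$ are at least $\av{\sqrt{\det H}}^2$. For the
first this is the concavity of $\sqrt{\det}$ on positive $2\times2$ matrices,
and for the second it is the Schwarz inequality. Finally,
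$\sqrt{\det H}=\sqrt{1-v_1^2-v_2^2}/E\ge(1-v^2)/m$. Therefore
\begin{equation}
\label{pos}
\Inc G(0)\ge(1-\av{v^2})^2/m^2 .
\end{equation}

If $\Delta=\infty$, inequality (\ref{main}) is trivial. Otherwise
$|\delta_n|\le\Delta u^2$. As $u\to0$ one has
$\tau^2V_{nn}(\vec u)\to Q_{nn}(0)\le\sigma^2$, so (\ref{Gd}) gives
$|G_{nn}|\le2\sigma^2\Delta u^2+o(u^2)$, uniformly in the directions. For small
$R$ the left side of (\ref{green2}) is then at most
$\frac83\sigma^2\Delta R^3+o(R^3)$. The right side equals
$\frac16R^3\Inc G(0)+o(R^3)$. Consequently
\begin{equation}
\label{main2}
16\,\sigma^2\Delta\ge\Inc G(0),
\end{equation}
and together with (\ref{pos}) this proves (\ref{main}). The proof covers mixed
states as well: $\Phi$ then carries an additional index, which is summed over
in all scalar products. Three further results follow.

\medskip\noindent
(a) \emph{For each packet ER fails at almost every velocity $\vec u$.} Consider
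the functions $Q_{nn}(\vec u)V_{nn}(0)-Q_{nn}(0)V_{nn}(\vec u)$ with the
unnormalized vectors $\vec n=\vec u$ and $\vec n=\vec d\times\vec u$, where
$\vec d$ is any constant vector. They are analytic in the ball $|\vec u|<1$. By
(\ref{main}) one of them is not identically zero, so its zeros form a set of
measure zero.

\medskip\noindent
(b) \emph{For a real isotropic $\Phi$ there is a bound in terms of the size
alone.} If $\Phi$ is real, then $\vec Y\Phi$ is imaginary. Hence $\av{\vec Y}=0$
for all $\vec u$, and the last term of (\ref{sum}) is absent. If $\Phi$ is also
isotropic, the first term equals $\frac23\sigma^2\av{v^2}$ at $\vec u=0$. Then
(\ref{main2}) gives $\av{v^2}\le24\Delta$, and (\ref{main}) gives
$16m^2\sigma^2\Delta\ge1-48\Delta$. That is,
\begin{equation}
\label{iso}
\Delta\ge\frac1{16\,(m^2\sigma^2+3)} .
\end{equation}

\medskip\noindent
(c) \emph{The deviation itself is bounded from below in a finite range of
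velocities.} Let $\Phi$ be real, with $\av{\vec v}=0$ and $|\vec v|\le b$ on its
support (the value $b=1$ is no restriction). Let $\eta_R$ be the supremum of
$|\delta_n(\vec u)|$ over $0<|\vec u|\le R<1$ and over longitudinal and
transversal $\vec n$. In this range $(1+Rb)^{-1}\le w\le(1-Rb)^{-1}$. So
$$
\Inc G(\vec u)\ge\frac{\Inc G(0)}{(1+Rb)^4},\qquad
\tau^2V_{nn}(\vec u)\le\tau^2\av{W_n^2}\le\frac{\sigma^2}{(1-Rb)^2}.
$$
By (\ref{Gd}) the left side of (\ref{green2}) is at most
$2R\sigma^2(2\eta_R+\eta_R^2)/(1-Rb)^2$. With (\ref{pos}) one obtains
\begin{equation}
\label{finite}
\eta_R+\tfrac12\eta_R^2\ \ge\
\frac{(1-Rb)^2}{(1+Rb)^4}\,(1-\av{v^2})^2\,\frac{R^2}{24\,m^2\sigma^2}.
\end{equation}


\section{Packets of least deviation}
\label{s4}

In this section $m=1$, $\vec u=(0,0,u)$, and $\Phi$ is real and isotropic. Then
every plane is admissible in Sect.~\ref{s3}, $\tau^2=\sigma^2/\av{v_1^2}$, and
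there are just two deviations, $\delta_\parallel(u)$ and $\delta_\perp(u)$. Owing
to the sum rule it suffices to calculate the even function
\begin{equation}
\label{Gp}
G_\perp(u)=\tau^2\av{W_1^2-v_1^2}-\left(\|Y_1\Phi\|^2-\|X_1\Phi\|^2\right).
\end{equation}

Let us begin with $\Phi_L(\vec k)=L^{3/2}\varphi(L\vec k)$, $L\to\infty$, where
$\varphi(\vec q)$ is a fixed normalized real isotropic Schwartz function. Put
$$
a=\int(\partial_3\varphi)^2d^3q,\qquad c=\int q_3^2\varphi^2d^3q .
$$
Then $\sigma^2=aL^2$ and $\tau^2/L^4\to a/c$. In the variable $\vec q=L\vec k$
one has $|\vec v|\le q/L$, $|\partial v_i/\partial q_j|\le1/L$ and
$w\le2E^2\le2(1+q^2)$, for $L\ge1$ and $|u|\le1$. Each differentiation of $W_n$
or of $uW_n$ in $u$ brings one more factor $v$, except for the first one of
$uW_n$, which gives $v_nw^2$. So, uniformly in $|u|\le1$,
\begin{equation}
\label{est}
\|\partial_u^jY_1\Phi_L\|=O(L^{1-j}),\qquad
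\|\partial_u^jW_n\Phi_L\|=O(L^{-1-j}),\qquad j=0,1,2,3 .
\end{equation}
It follows that $G_\perp'''=O(1/L)$, and only the $u^2$ term of (\ref{Gp})
survives in the limit. This term is found from
\begin{align*}
W_1^2&=v_1^2(1-2uv_3+3u^2v_3^2-\dots),\\
-iY_1\Phi&=\xi_1-u\left[v_1\xi_3+\tfrac12H_{13}\Phi\right]
+u^2\left[v_1v_3\xi_3+\tfrac12(v_1H_{33}+v_3H_{13})\Phi\right]-\dots
\end{align*}
The coefficient of $u^2$ in $\|Y_1\Phi_L\|^2$ tends to
$$
\int\left[q_1^2(\partial_3\varphi)^2
+2q_1q_3\,\partial_1\varphi\,\partial_3\varphi
+q_1\varphi\,\partial_1\varphi\right]d^3q
=3\int q_1^2(\partial_3\varphi)^2d^3q-\tfrac12 ,
$$
because $q_3\partial_1\varphi=q_1\partial_3\varphi$. Thus, in the norm of
$C^2[-1,1]$,
\begin{equation}
\label{kappa}
G_\perp\to\kappa u^2,\qquad
\kappa=\tfrac12+3\int q_1^2
\left[\frac ac\,q_3^2\varphi^2-(\partial_3\varphi)^2\right]d^3q .
\end{equation}
The same estimates and Eq.~(\ref{sum}) show that, uniformly in $u$,
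\begin{equation}
\label{lim}
\tau^2V_{nn}(\vec u)/\sigma^2\to1,\qquad \Inc G\to2ac+\tfrac12 .
\end{equation}

Now suppose that for some family of packets $\sigma\to\infty$, relations
(\ref{lim}) hold, and $G_\perp\to-2g$ in $C^2[-1,1]$. The difference
$G_\perp+2g$ is even and vanishes at $u=0$. Hence both this difference and its
derivative multiplied by $u$ are $o(1)\,u^2$. Then (\ref{green}) and (\ref{Gd})
give, uniformly in $0<u<1$,
\begin{align}
\sigma^2\delta_\perp&=g+o(1)\,u^2,\nonumber\\
\sigma^2\delta_\parallel&=(ug)'+\tfrac12(ac+\tfrac14)u^2+o(1)\,u^2 .
\label{pair}
\end{align}

For the Gaussian $\varphi\propto\exp(-q^2)$, which is the resting packet of
\cite{Sh}, one has $a=1$, $c=\frac14$ and $\kappa=\frac12$. With $m$ restored,
its deviations at $m\sigma\to\infty$ are
\begin{equation}
\label{gauss}
\delta_\perp\simeq-\frac{u^2}{4m^2\sigma^2},\qquad
\delta_\parallel\simeq-\frac{u^2}{2m^2\sigma^2}.
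\end{equation}
So its $\Delta$ is eight times the bound (\ref{main}).

The function $g$ can be changed almost at will by weak admixtures of faster
components. Fix $0<b<1$ and let $\varphi$ have compact support. By cutting off
the Gaussian smoothly one can make $ac$ arbitrarily close to $\frac14$. Let
$\chi_+(\vec k)$ and $\chi_-(\vec k)$ be real smooth isotropic functions with
disjoint compact supports in the region $0<|\vec v|<b$. Consider
\begin{equation}
\label{trial}
\Phi=\mathcal N\left[\Phi_L+L^{-2}\sqrt{c/a}\;\chi_+
+\sqrt2\,L^{-3}\chi_-\cos(L^3E)\right].
\end{equation}
For large $L$ the three terms have disjoint supports, all lying in
$|\vec v|<b$. So there are no cross terms, and the normalization factor is
$\mathcal N=1+O(L^{-4})$. The admixtures change $\sigma^2$ by $O(1)$. They change
$\av{W_i}$, $\av{W_iW_j}$ and $\av{w^4\det H}$ by $O(L^{-4})$. Hence
$\tau^2/L^4\to a/c$ and (\ref{lim}) remain true.

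They do contribute to (\ref{Gp}). The second term of (\ref{trial}) adds
$\int\chi_+^2(W_1^2-v_1^2)\,d^3k+o(1)$ to $\tau^2\av{W_1^2-v_1^2}$, and only
$O(L^{-4})$ to $\|Y_1\Phi\|^2$. The third term adds $O(L^{-2})$ to
$\tau^2\av{W_1^2-v_1^2}$. Since $v_1-uW_1v_3=W_1$, the operator $Y_1$ turns the
third term into
$$
-i\sqrt2\,W_1\chi_-\sin(L^3E)+O(L^{-3}).
$$
The squared norm of this function is $\int\chi_-^2W_1^2\,d^3k+O(L^{-3})$, as is
seen by integrating the oscillating part by parts in $E$. All these estimates
hold also for the derivatives in $u$. Therefore, in $C^2[-1,1]$,
\begin{equation}
\label{tails}
G_\perp\to\kappa u^2+\int(\chi_+^2-\chi_-^2)\,K_{|\vec v|}(u)\,d^3k,\qquad
K_\beta(u)=\sum_{j\ge1}\frac{\beta^{2j+2}u^{2j}}{2j+3}.
\end{equation}
Here $K_\beta$ is the average of $W_1^2-v_1^2$ over the sphere $|\vec v|=\beta$.

If $\chi_\pm$ are concentrated in thin shells, the integral in (\ref{tails})
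approximates any finite real combination of the functions $K_\beta$,
$0<\beta<b$. The closure of these combinations in $C^2[-1,1]$ contains all the
powers $u^{2j}$, $j\ge1$. This follows by induction on $j$: subtract the lower
powers from $K_\beta$, divide by $\beta^{2j+2}$, and let $\beta\to0$.

Choosing first $\varphi$, then $\chi_\pm$, and then $L$, one arrives by
(\ref{pair}) at the following statement, in which $m$ is restored.
\emph{Let $g$ be any real even polynomial with $g(0)=0$, and let
$\varepsilon,b>0$. There are real isotropic packets of arbitrarily large size
$\sigma$, with $|\vec v|<b$ on the support, such that for all $0<u<1$}
\begin{equation}
\label{free}
\left|m^2\sigma^2\delta_\perp-g\right|\le\varepsilon u^2,\qquad
\left|m^2\sigma^2\delta_\parallel-(ug)'-\tfrac14u^2\right|\le\varepsilon u^2 .
\end{equation}

Take $g=-u^2/16$. Then $(ug)'+u^2/4=u^2/16$, so that
$m^2\sigma^2\Delta\le\frac1{16}+\varepsilon$, while $\av{v^2}<b^2$. Thus the
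constant $1/16$ in (\ref{main}) and (\ref{iso}) cannot be increased.

Next take, with a large integer $\nu$,
$$
g=-\frac{u^2}{12}+\frac{R^2}{24}\cdot\frac1u
\int_0^u\left[1-(1-r^2/R^2)^\nu\right]dr .
$$
For $u\le R$ the function $(ug)'+u^2/4$ lies between $0$ and $R^2/24$. The mean
value $u^{-1}\int_0^u[\dots]\,dr$ lies between $0$ and $1$, and it tends to $1$
uniformly on $R/\sqrt2\le u\le R$ as $\nu\to\infty$. Hence
$|g|\le R^2/24+o(1)$ for $u\le R$. Since $\varepsilon$ and $b$ are arbitrarily
small, the constant $1/24$ in (\ref{finite}) cannot be increased either.


\section{Discussion}
\label{s5}

Let us first return to the packets of \cite{Sh}, which are set in motion by
the shift $\Phi(\vec k)\to\Phi(\vec k-\vec p)$, with $\vec p=(0,0,p)$ and
$\gamma=\sqrt{p^2+m^2}/m$. For them the failure of ER requires neither the
Gaussian shape nor an expansion of the energy. The shift leaves the initial
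dispersions unchanged. The function $p\,[1-v_3(\vec k+\vec p)]$ tends to zero as
$p\to\infty$. It is bounded by $E(\vec k)$ for $k\le p/2$ and by $4k$ otherwise.
If $\av{k^2}<\infty$, dominated convergence shows that the dispersion of $v_3$ is
$o(p^{-2})$. Hence the longitudinal spreading time grows faster than $\gamma$.
The Lorentz boost removes this large effect, as found in \cite{Na}. Inequality
(\ref{main}) shows that a smaller one always remains.

In \cite{Na} the Klein--Gordon charge density is used instead of $|\Psi|^2$. The
failure of ER persists with this choice. Let $\Phi$ be a real Schwartz
function. The charge density is
$\mathrm{Re}\,[(E^{1/2}\Psi)^*E^{-1/2}\Psi]$, and
$\partial_j(E^{\pm1/2}\Phi)=E^{\pm1/2}(\partial_j\pm v_j/2E)\Phi$. So its
dispersion along $\vec n$ is the Newton--Wigner one minus
$\frac14\av{v_n^2/E^2}$, at all times. By (\ref{vel}) and (\ref{boost}) this
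replaces $Q$ by $Q-\frac14\av{\zeta\zeta}$, where
$$
\zeta_j=\frac wE\left[u_j+(1-u^2)W_j\right]=D_j\psi-W_j\psi,\qquad
\psi=\frac{w(u^2-1)}{2E}=\frac{wh}2+\frac{\vec u\cdot\vec v-1}{2E}.
$$
Equations (\ref{lemma}) and (\ref{hess}) give $\Inc(\zeta\zeta)=-2w^4\det H$, so
the second term of (\ref{sum}) is cancelled exactly. If the initial dispersions
of the charge are positive, the plane and $\tau$ can be chosen as in
Sect.~\ref{s3}. Then $\Inc G=2\tau^2\det\av{WW}>0$, and (\ref{green2}) again
excludes ER.

There is no conflict with Lorentz invariance, since observers in different
frames measure the dispersions on different hyperplanes of simultaneity. The
first term of (\ref{sum}) is present for a classical swarm of particles too.
There it can be made arbitrarily small at a given size by reducing the spread
of velocities. For a quantum packet the uncertainty relation prevents this.

The violation belongs to the longitudinal and transversal dispersions taken
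together. By (\ref{free}) the choice $g=0$ makes $m^2\sigma^2\delta_\perp$
arbitrarily small, and the choice $g=-u^2/12$ does the same for
$m^2\sigma^2\delta_\parallel$. It is the sum rule that forbids doing both.

The premises of (\ref{main}) are as follows. The particle is free, massive and
spinless. Its position is that of Newton and Wigner. Its state, pure or mixed,
has finite dispersions, and the boost is taken about the center of the packet
at $t=0$. For real $\Phi$ the dispersions are exactly
$\sigma_n^2(\vec u,0)\,[1+t^2/T_n^2(\vec u)]$, so in that case a shift of the
origin of time cannot restore ER either. The constants $1/16$ and $1/24$ are
approached at $m\sigma\to\infty$. The best bound for packets of the Compton size
has not been determined here, nor has the effect of spin.

So the conclusion drawn in \cite{Sh} from one approximate example holds exactly
for all such packets, including the Lorentz-boosted ones. For wide packets with
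nonrelativistic internal motion the least possible value of $\Delta$ is
asymptotically $(\lambda_m/4\sigma)^2$, where $\lambda_m=1/m$ is the Compton wave
length.


\end{document}
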